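\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\trg}{\mathrm{t}}
\newcommand{\C}{C^{\infty}}
\newcommand{\Cc}{C^{\infty}_{c}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\RR)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[A Titchmarsh theorem for Lie groups]
{A Titchmarsh theorem for Lie groups and rigidity of transversal distributions}
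\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of the Titchmarsh--Lions theorem of supports on an
arbitrary Lie group. It follows that the convolution algebra of compactly
supported distributions on a connected Lie group has no zero divisors exactly
when the group is torsion-free, and that its units are then the non-zero
multiples of Dirac measures. We use this to recover a Hausdorff Lie groupoid
from its locally convex algebra of transversal distributions and the subalgebra
of functions on the base, without any coproduct, whenever the isotropy groups
over a dense set of objects are connected and torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

The compactly supported distributions on a Lie group $K$ form an algebra
$\cE'(K)$ under convolution. The Dirac measures are its grouplike elements, so
the group can be read off once the coproduct is known. For a Lie groupoid $\GG$
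the corresponding object is the algebra $\cE'_{\trg}(\GG)$ of transversal
distributions~\cite{LMV17}, and Kali\v{s}nik and Mr\v{c}un~\cite{KM21} extended
the Cartier--Gabriel decomposition to this setting. Their work belongs to a
programme of recovering a Lie groupoid from a convolution algebra. With the
help of the coproduct, this has been done for \'etale groupoids~\cite{Mrc07}
and for action groupoids~\cite{Kal23}.

Here we ask what the product alone remembers. On $\RR^n$, the theorem of
Titchmarsh~\cite{Tit26} and Lions~\cite{Lio51} says that the convex hulls of
supports add under convolution. Hence $\cE'(\RR^n)$ has no zero divisors, and
its units are the non-zero multiples of Dirac measures. The question which
locally compact groups admit no compactly supported zero divisors goes back to
Weiss~\cite{Wei68}, who settled the abelian case. For discrete groups it is
Kaplansky's zero divisor problem. Garncarek~\cite{Garn} treated supersolvable
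Lie groups, and Duflo and Wigner~\cite{DW79} studied supports when one factor
is an invariant differential operator. To our knowledge, the question has
remained open for the non-solvable torsion-free connected Lie groups, starting
with the universal cover $\SLt$.

In Section~\ref{sec:supports} we prove a theorem of supports which holds on
every Lie group. It states that the points of $\supp a\cdot\supp b$ which are
sufficiently sharp, compared with the Lie bracket, belong to $\supp(a\ast b)$.
The idea is to find, by the Alexandrov--Bakelman--Pucci method, a complex
frequency at which both $a$ and $b$ behave like Dirac measures at points of the
complexified local group. In Section~\ref{sec:units} we construct sharp points
and settle the zero divisor and unit problems for all connected Lie groups.
For such a group $K$, the following are equivalent (Theorem~\ref{thm:domain}):
\begin{itemize}
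\item $K$ is torsion-free;
\item $\cE'(K)$ has no zero divisors;
\item every unit of $\cE'(K)$ is a multiple of a Dirac measure.
\end{itemize}
Moreover, on any Lie group, two non-zero distributions supported close enough
to the unit have non-zero convolution.

In Section~\ref{sec:rigidity} we return to groupoids. Suppose that $\GG$ and
$\GG'$ are Hausdorff Lie groupoids, and that the isotropy groups of $\GG'$ over
a dense set of objects are connected and torsion-free. We show that every
isomorphism of locally convex algebras
\[ \cE'_{\trg}(\GG)\to\cE'_{\trg}(\GG') \]
which matches the functions on the bases comes from an isomorphism of Lie
groupoids and a smooth multiplicative function (Theorem~\ref{thm:rigidity}).
The passage from trivial units to rigidity follows a pattern which goes back to
Higman~\cite{Hig40}. For \'etale groupoids, reconstruction theorems of this
kind are well known~\cite{CRST21,Ren08,Ste19}.

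\section{Preliminaries}

Manifolds are Hausdorff and second countable. Functions and distributions may
be real or complex, except on groupoids, where we take them real as
in~\cite{KM21}.

\subsection{Distributions on Lie groups}
We write $\cE'(Q)$ for the strong dual of $\C(Q)$. Let $K$ be a Lie group with
unit $1$ and Lie algebra $\fk$. The convolution $a\ast b$ of $a,b\in\cE'(K)$ is
the push-forward of $a\otimes b$ along the multiplication, so
\[ \supp(a\ast b)\subset\supp a\cdot\supp b. \]
The smooth densities with compact support form a two-sided ideal $\Cc(K)$. The
distributions supported at $1$ form the enveloping algebra of $\fk$. By the
Poincar\'e--Birkhoff--Witt theorem, only the scalars have one-sided inverses in
this subalgebra.

\subsection{Laplace transforms}
For $\eta,x\in\CC^d$ put $\eta\cdot x=\sum_i\eta_ix_i$, and let $|x|$ be the
Hermitian norm. The Laplace transform of $u\in\cE'(\RR^d)$ is the entire
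function $\hat u(\eta)=u(\ee^{\eta\cdot x})$. We use the Paley--Wiener estimate
in the following form~\cite[Section 7.3]{Hor}. If $\Omega\subset\CC^d$ is a
neighbourhood of $\supp u$, there are constants $C,N$ such that
\begin{equation}\label{eq:PW}
|u(\ee^{\eta\cdot x}F)|\le C(1+|\eta|)^N
\exp\Big(\max_{x\in\supp u}\re\eta\cdot x\Big)\sup_\Omega|F|
\end{equation}
for all $\eta\in\CC^d$ and all holomorphic functions $F$ on $\Omega$.

For non-zero $u,v\in\cE'(\RR)$ we have
\begin{equation}\label{eq:Tit}
\limsup_{\tau\to+\infty}\tau^{-1}\log|\hat u(\tau)\hat v(\tau)|
=\max\supp u+\max\supp v.
\end{equation}
Indeed, the left side is $\max\supp(u\ast v)$ by the theorems of Paley--Wiener
and Phragm\'en--Lindel\"of, so this is the theorem of Titchmarsh on the
line~\cite[Theorem 4.3.3]{Hor}.

\subsection{Torsion-free Lie groups}\label{ssec:tf}
A Lie group is torsion-free if and only if it has no non-trivial compact
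subgroup. A connected group $K$ of this kind is contractible, and it is a
semidirect product $\SLt^l\ltimes R$ with $R$ solvable and simply connected
(see~\cite{HN12} for the structure theory).

If $K\ne\{1\}$, it therefore has a closed subgroup $H$ with $K/H$ diffeomorphic
to $\RR$. For $l=0$ take the kernel of a surjective homomorphism $K\to\RR$. For
$l>0$ take the preimage of the Iwasawa subgroup $AN$ under a projection
$K\to\SLt$. The group $H$ is again connected and torsion-free.

\subsection{Transversal distributions}\label{ssec:trans}
Let $\GG$ be a Lie groupoid over $M$, with source $\src$ and target $\trg$. We
write $\GG(-,x)=\trg^{-1}(x)$, and $\GG(y,x)$ for the set of arrows from $y$ to
$x$. The map $\src$ has constant rank on $\GG(-,x)$, so $\GG(y,x)$ is a closed
submanifold~\cite{MM03}.

A \emph{transversal distribution} is a continuous map $T:\C(\GG)\to\Cc(M)$
which is $\Cc(M)$-linear with respect to $\trg$ (see~\cite{KM21,LMV17}). It has
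compact support, and it is determined by the distributions
$T|_x\in\cE'(\GG(-,x))$ given by $T|_x(F)=T(F)(x)$. Call a chart
$U\times\RR^d$ on $\GG$ \emph{adapted} if $U\subset M$ is a convex coordinate
domain and $\trg$ is the projection. The transversal distributions supported in
such a chart are the compactly supported smooth maps $U\to\cE'(\RR^d)$.

We give the space $\cE'_{\trg}(\GG)$ of transversal distributions the topology
of uniform convergence on bounded sets. It is an algebra with the product
\begin{equation}\label{eq:prod}
(T\ast T')|_x(F)=T|_x\big(g\mapsto T'|_{\src(g)}(F\circ \mathrm{L}_g)\big),
\end{equation}
where $\mathrm{L}_g$ is the left translation. We regard $\Cc(M)$ as a
subalgebra by putting $f|_x=f(x)\delta_{1_x}$. Then $(f\ast T)|_x=f(x)T|_x$ and
$(T\ast f)|_x=(f\circ\src)T|_x$.

\section{The theorem of supports on a Lie group}\label{sec:supports}

We begin with a fact about entire functions. We then apply it to distributions
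supported near the unit, and finally remove the restriction on the supports.

\subsection{Contact points of entire functions}
Let $\BB_r\subset\CC^n$ be the closed ball of radius $r$ about $0$. The next
proof uses the sliding paraboloids of elliptic regularity theory
(see~\cite{CC95}). What matters is that the constant does not depend on $\tau$.

\begin{prop}\label{prop:contact}
For every $n\ge1$ there is a constant $\Lambda\ge1$ with the following
property. Let $r,\tau>0$, let $F$ be an entire function on $\CC^n$, and suppose
that $\varphi=\tau^{-1}\log|F|$ satisfies
\[ \varphi(\zeta)\le r^2+|\zeta|^2\quad\text{for all }\zeta\in\CC^n,
\qquad \max_{\BB_r}\varphi\ge-r^2. \]
Then there are a compact set $E\subset\BB_r$ with
$\vol(\BB_r\setminus E)\le\frac13 16^{-n}\vol\BB_r$ and a $\Lambda$-Lipschitz
map $X:\CC^n\to\BB_{\Lambda r}$ such that
\begin{equation}\label{eq:contact}
\varphi(\alpha)\ge-\Lambda r^2,\qquad
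\varphi(\alpha+\eta)\le\varphi(\alpha)+\re X(\alpha)\cdot\eta+\Lambda|\eta|^2
\end{equation}
for all $\alpha\in E$ and $\eta\in\CC^n$.
\end{prop}

\begin{proof}
Replacing $\varphi(\zeta)$ by $r^{-2}\varphi(r\zeta)$, we may assume $r=1$. All
constants below depend only on $n$.

(i) Consider the ball of radius $2$ about a point of $\BB_1$ where
$\varphi\ge-1$. It contains $\BB_1$, and $\varphi\le10$ on it. Since $\varphi$
is subharmonic, we get
\[ \int_{\BB_1}(10-\varphi)\le 11\cdot4^n\vol\BB_1. \]
Hence there are constants $\theta\in(0,1)$ and $S>0$ for which the compact set
\[ V=\{v\in\BB_{1-\theta}\,;\,\varphi(v)\ge-S\} \]
satisfies $\vol(\BB_1\setminus V)\le\frac13 16^{-n}\vol\BB_1$.

(ii) Put $\lambda=2+(S+3)/\theta^2$. For $v\in V$, the function
$\varphi(\zeta)-\lambda|\zeta-v|^2$ attains its maximum over $\CC^n$. At any
maximum point $\alpha$ we have $\varphi(\alpha)\ge\varphi(v)\ge-S$ and
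\[ \lambda|\alpha-v|^2\le\varphi(\alpha)-\varphi(v)
\le1+|\alpha|^2+S\le S+3+2|\alpha-v|^2. \]
Thus $|\alpha-v|\le\theta$ and $\alpha\in\BB_1$. Let $E$ be the set of all
these maximum points, for all $v\in V$. It is compact.

Near $E$ the function $\varphi$ is smooth and harmonic, since $F$ has no zeros
there. The point $v$ is recovered from $\alpha$ as
$v=\Gamma(\alpha)=\alpha-\nabla\varphi(\alpha)/2\lambda$, where
$\nabla\varphi$ is the real gradient. On $E$ the matrix $d\Gamma$ is symmetric
and positive semidefinite, with trace $2n$. Its determinant therefore lies in
$[0,1]$, and
\[ \vol V=\vol\Gamma(E)\le\vol E. \]
If we put $X(\alpha)=2\lambda\,\overline{(\alpha-\Gamma(\alpha))}$, then
$|X(\alpha)|\le2\lambda$, and the maximality of $\alpha$ reads
\[ \varphi(\zeta)\le p_\alpha(\zeta):=\varphi(\alpha)
+\re X(\alpha)\cdot(\zeta-\alpha)+\lambda|\zeta-\alpha|^2. \]

(iii) Take $\alpha,\alpha'\in E$ at distance $s>0$. The function
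$\ell=p_\alpha-p_{\alpha'}$ is affine, with $\ell(\alpha')\ge0$ and
$|\nabla\ell|=2\lambda|\Gamma(\alpha)-\Gamma(\alpha')|$. We have
$\varphi\le p_\alpha-\max(\ell,0)$. Average this inequality over the ball of
radius $2s$ about $\alpha$, which contains the ball of radius $s$ about
$\alpha'$. We obtain
\[ \varphi(\alpha)\le\varphi(\alpha)+4\lambda s^2-c\,s|\nabla\ell| \]
with a constant $c>0$. So $\Gamma$ and $X$ are Lipschitz on $E$, with constants
depending only on $n$. Extend $X$ to $\CC^n$ by Kirszbraun's theorem, compose
it with the nearest point projection onto $\BB_{2\lambda}$, and take $\Lambda$
large.
\end{proof}

\subsection{Convolution near the unit}
With $\Lambda$ as in Proposition~\ref{prop:contact} and $d=2n$, put
\[ \Lambda_1=d^3\ee^{2d}\Lambda,\qquad \kappa_n=(25\,\ee^2\Lambda_1)^{-1}. \]
Note that $\kappa_n\Lambda\le1/10$. We also put $\kappa_0=1$.

\begin{prop}\label{prop:local}
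Let $K$ be a Lie group of dimension $n$, let $|\cdot|$ be a Euclidean norm on
$\fk$, and let $\xi\in\fk^\ast$ satisfy $|\xi([x,y])|\le\kappa_n|x||y|$ for all
$x,y\in\fk$. Then there is a neighbourhood $U$ of $0$ in $\fk$ such that
\[ 1\in\supp(a\ast b) \]
for all $a,b\in\cE'(K)$ whose supports contain $1$ and lie in
\[ \exp\{x\in U\,;\,\xi(x)\le-|x|^2\}. \]
\end{prop}

\begin{proof}
We may assume $n\ge1$. Write $\kappa=\kappa_n$ and identify $\fk$ with $\RR^n$
by an orthonormal basis.

(i) \emph{Choice of constants.}
For $w=(x,y)$ put $m(w)=\log(\exp x\exp y)$. This map extends holomorphically
to a neighbourhood of $0$ in $\CC^d$. For $\zeta\in\CC^n$ let
\[ R_\zeta(w)=(\xi+\zeta)\cdot(m(w)-x-y). \]
Both $R_\zeta$ and its holomorphic gradient $\partial R_\zeta$ vanish at $w=0$.
The quadratic part of $R_0$ is $\frac12\xi([x,y])$, whose Hessian has norm at
most $\kappa/2$. Choose $\rho>0$ so small that the Hessian of $R_\zeta$ has
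norm at most $\kappa$ for $|w|\le2\rho$ and $|\zeta|\le\rho$, and that all the
products below take place in an exponential chart. Let $U$ be the ball of
radius $\rho/200$.

We regard $a$, $b$ and $a\ast b=m_\ast(a\otimes b)$ as distributions on
$\RR^n$, and write $A=\supp a$ and $B=\supp b$. Suppose that
$0\notin\supp(a\ast b)$. For non-zero $w\in A\times B$ we have
$\xi\cdot m(w)\le-|w|^2+\kappa|w|^2<0$. By compactness there is $\sigma>0$ with
$\xi\cdot z\le-2\sigma$ on $\supp(a\ast b)$. For all sufficiently small $r>0$,
the estimate~\eqref{eq:PW} then gives
\begin{equation}\label{eq:upper}
\big|\widehat{a\ast b}\,(\tau(\xi+\zeta))\big|\le C\tau^N\ee^{-\sigma\tau},
\qquad\zeta\in\BB_r,\quad\tau\ge1.
\end{equation}
Here and below, $C$ and $N$ denote constants independent of $\tau$ and $\zeta$.
Fix such an $r$, so small that in addition
\begin{equation}\label{eq:r}
200\Lambda r\le\rho,\qquad 3\Lambda r^2<\min(\sigma,2\kappa\rho^2),
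\end{equation}
and that $\zeta\mapsto\partial R_\zeta(w)$ is $\frac1{10}$-Lipschitz whenever
$|w|\le2\Lambda r$. We will contradict~\eqref{eq:upper}.

(ii) \emph{Choice of $\tau$.}
Put $\varphi_a(\zeta)=\tau^{-1}\log|\hat a(\tau(\xi+\zeta))|$, and define
$\varphi_b$ likewise. We claim that there are arbitrarily large $\tau$ for
which both functions satisfy the hypotheses of Proposition~\ref{prop:contact}.

On $A$ and on $B$ we have
$\re(\xi+\zeta)\cdot x\le-|x|^2+|\zeta||x|\le|\zeta|^2/4$. By~\eqref{eq:PW},
the required upper bounds hold for all large $\tau$.

For the lower bounds, take $\chi\in\C(\RR)$ which equals $1$ near $0$ and is
supported in $(-r^2/4,\infty)$. Since $0\in A$, the distribution
$(\chi\circ\xi)a$ is non-zero, so it is non-zero on some polynomial $P$. The
push-forward $u=\xi_\ast(Pa)\in\cE'(\RR)$ then has $\max\supp u>-r^2/4$.
Construct $v$ from $b$ in the same way. Both $\hat u$ and $\hat v$ grow at most
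polynomially on the positive axis. By~\eqref{eq:Tit} there are therefore
arbitrarily large $\tau$ with
\[ |\hat u(\tau)|\ge\ee^{-r^2\tau/2},\qquad
|\hat v(\tau)|\ge\ee^{-r^2\tau/2}. \]
Now $\hat u(\tau)=(P(\partial)\hat a)(\tau\xi)$, so Cauchy's inequalities give
$|\hat u(\tau)|\le C\max_{|\eta|\le1}|\hat a(\tau\xi+\eta)|$, and similarly for
$v$. This proves the claim.

For each such $\tau$, let $(E_a,X_a)$ and $(E_b,X_b)$ be given by
Proposition~\ref{prop:contact}.

(iii) \emph{Matching of the contact points.}
For $\omega=(\alpha,\beta)\in\CC^d$ put
$Z(\omega)=(X_a(\alpha),X_b(\beta))$. This map is $\Lambda$-Lipschitz and
bounded by $2\Lambda r$. For $\zeta\in\BB_{r/2}$ consider the equation
\begin{equation}\label{eq:match}
\omega=(\zeta,\zeta)+\partial R_\zeta(Z(\omega)).
\end{equation}
Its right side is a contraction in $\omega$, with constant
$\kappa\Lambda\le\frac1{10}$. So there is a unique solution
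$(\alpha(\zeta),\beta(\zeta))=(\zeta,\zeta)+\epsilon(\zeta)$. We have
$|\epsilon(\zeta)|\le2\kappa\Lambda r\le r/5$ and
\[ |\epsilon(\zeta)-\epsilon(\zeta')|\le
\tfrac1{10}\big(|\epsilon(\zeta)-\epsilon(\zeta')|
+\sqrt2\,|\zeta-\zeta'|\big)+\tfrac1{10}|\zeta-\zeta'|. \]
Thus $\epsilon$ is $\frac12$-Lipschitz. It follows that $\alpha$ and $\beta$
map $\BB_{r/2}$ injectively into $\BB_r$, with $2$-Lipschitz inverses. The set
of those $\zeta$ for which $\alpha(\zeta)\notin E_a$ has volume at most
\[ 4^n\cdot\tfrac13 16^{-n}\vol\BB_r=\tfrac13\vol\BB_{r/2}, \]
and the same holds for $\beta$ and $E_b$. We can therefore fix
$\zeta\in\BB_{r/2}$ for which the solution $\omega$ of~\eqref{eq:match} lies in
$E_a\times E_b$.

(iv) \emph{The main term.}
Put $w_0=Z(\omega)$, $\gamma=(\xi,\xi)+\omega$ and
\[ q(w)=R_\zeta(w_0+w)-R_\zeta(w_0)-\partial R_\zeta(w_0)\cdot w. \]
Then $|q(w)|\le\kappa|w|^2$ for $|w|\le\rho$. By~\eqref{eq:match},
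\[ (\xi+\zeta)\cdot m(w)=\gamma\cdot w+q(w-w_0)-q(-w_0), \]
where $|q(-w_0)|\le4\kappa\Lambda^2r^2\le\Lambda r^2$. The first inequality
in~\eqref{eq:contact} shows that the number
$I=(a\otimes b)(\ee^{\tau\gamma\cdot w})$ satisfies
$|I|\ge\ee^{-2\Lambda r^2\tau}$. Define a functional $\mu$ by
\[ \mu(F)=I^{-1}(a\otimes b)\big(\ee^{\tau\gamma\cdot w}F(w-w_0)\big). \]
We then have
\begin{equation}\label{eq:lower}
\big|\widehat{a\ast b}\,(\tau(\xi+\zeta))\big|
\ge\ee^{-3\Lambda r^2\tau}\,|\mu(\ee^{\tau q})|.
\end{equation}

The second inequality in~\eqref{eq:contact} gives
\begin{equation}\label{eq:gauss}
\mu(1)=1,\qquad|\mu(\ee^{\tau\eta\cdot w})|\le\ee^{\tau\Lambda|\eta|^2}
\quad\text{for all }\eta\in\CC^d.
\end{equation}
On $A\times B$ we have $|w|\le\rho/100$ and
$\re\gamma\cdot w\le|\omega|^2/4\le r^2$, while $|w_0|\le\rho/100$.
Apply~\eqref{eq:PW} with $\Omega$ the ball of radius $\rho/50$. Since
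$3/100<\ee^{-3}$, we get
\begin{equation}\label{eq:crude}
|\mu(F)|\le C\tau^N\ee^{3\Lambda r^2\tau}\sup_{|w|\le\ee^{-3}\rho}|F(w)|
\end{equation}
for holomorphic $F$.

(v) \emph{The error terms.}
Expand $\ee^{\tau q}=1+\sum_{j\ge1}P_j$ into homogeneous polynomials, and let
$\|P_j\|$ be the maximum of $|P_j|$ on the unit ball. Cauchy's inequality on
complex lines gives
\begin{equation}\label{eq:Pj}
\|P_j\|\le s^{-j}\ee^{\kappa\tau s^2},\qquad0<s\le\rho.
\end{equation}
Let $\nu$ be a multi-index of length $j$. Apply Cauchy's inequalities
to~\eqref{eq:gauss} on the polydisc of radius $t=(j/\tau\Lambda)^{1/2}$. This
yields
\[ |\mu(w^\nu)|\le\nu!\,(\tau t)^{-j}\ee^{\tau\Lambda dt^2}
\le(\ee^{2d}\Lambda j/\tau)^{j/2}. \]
The polynomial $P_j$ has at most $d^j$ coefficients, each bounded by
$d^{j/2}\|P_j\|$. Hence
\[ |\mu(P_j)|\le(\Lambda_1j/\tau)^{j/2}\|P_j\|. \]

Put $J=\kappa\rho^2\tau$. For $1\le j\le J$ we may take
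$s=(j/\kappa\tau)^{1/2}$ in~\eqref{eq:Pj}, and we find
\[ |\mu(P_j)|\le(\ee^2\Lambda_1\kappa)^{j/2}=5^{-j}. \]
These terms contribute at most $1/4$ in total. For $j>J$ we take $s=\rho$. The
sum of these terms is then bounded on the ball $|w|\le\ee^{-3}\rho$ by
$\sum_{j>J}\ee^{J-3j}\le2\ee^{-2J}$. By~\eqref{eq:crude} and~\eqref{eq:r}, the
value of $\mu$ on this sum tends to $0$ as $\tau\to\infty$.

We conclude that $|\mu(\ee^{\tau q})|\ge1/2$ for arbitrarily large $\tau$.
Since $3\Lambda r^2<\sigma$, the inequality~\eqref{eq:lower}
contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{Sharp points}
The first condition below is Bowditch's notion of an extreme point of a subset
of a group~\cite{Bow00}. The second compares the curvature of a supporting
hypersurface with the Lie bracket.

\begin{dfn}\rm
Let $Y$ be a compact subset of a Lie group $K$ and let $\kappa>0$. A point
$z\in Y$ is \emph{$\kappa$-sharp} if
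\begin{enumerate}
\item[(S1)] there is no $k\ne1$ for which both $zk$ and $zk^{-1}$ lie in $Y$,
and
\item[(S2)] there are $\xi\in\fk^\ast$ and a Euclidean norm on $\fk$ such that
$|\xi([x,y])|\le\kappa|x||y|$ for all $x,y\in\fk$, and $\xi(x)\le-|x|^2$ for
all sufficiently small $x$ with $z\exp x\in Y$.
\end{enumerate}
\end{dfn}

Sharpness is preserved by left translations, by automorphisms and by inversion,
hence also by right translations. A sharp point of $Y$ is sharp in any compact
subset of $Y$ which contains it.

\begin{theo}\label{thm:supports}
Let $K$ be a Lie group of dimension $n$ and let $a,b\in\cE'(K)$. Then every
$\kappa_n$-sharp point of $\supp a\cdot\supp b$ belongs to $\supp(a\ast b)$.
\end{theo}

\begin{proof}
Write the point as $gh$, with $g\in\supp a$ and $h\in\supp b$. Replacing $a$ by
$\delta_{g^{-1}}\ast a$ and $b$ by $b\ast\delta_{h^{-1}}$, we may assume
$g=h=1$. Both supports are then contained in their product. By (S1), the only
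pair in $\supp a\times\supp b$ with product $1$ is $(1,1)$.

Consequently, if $\chi$ is a smooth function which equals $1$ near the unit,
then $a\ast b$ agrees with $(\chi a)\ast(\chi b)$ near the unit. By (S2),
Proposition~\ref{prop:local} applies to $\chi a$ and $\chi b$ once the support
of $\chi$ is small enough.
\end{proof}

For $K=\RR^n$, a point of $Y$ which is farthest from some given point is
$\kappa$-sharp for every $\kappa$. Such points have the same closed convex hull
as $Y$, so in this case we recover the theorem of Lions.

\section{Zero divisors and units}\label{sec:units}

Let us call a Lie group \emph{sharp} if each of its non-empty compact subsets
has a $\kappa$-sharp point, for every $\kappa>0$. A closed subgroup of a sharp
group is sharp. The discrete sharp groups are the diffuse groups
of~\cite{Bow00,LW14}, which include all left-orderable groups.

\subsection{Convex functions on Lie groups}
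For a real smooth function $f$ on $K$ and $z\in K$, we define a linear form and
a quadratic form on $\fk$ by
\[ f'_z(x)=\tfrac{d}{dt}\big|_{t=0}f(z\exp tx),\qquad
f''_z(x)=\tfrac{d^2}{dt^2}\big|_{t=0}f(z\exp tx). \]
We say that $f$ is \emph{$\kappa$-convex} on $Y\subset K$ if, for all $z\in Y$,
the form $f''_z$ is positive definite and
\[ f'_z([x,y])^2\le\kappa^2f''_z(x)f''_z(y),\qquad x,y\in\fk. \]
We say that $f$ \emph{separates} a pair $(Y,L)$ of subsets of $K$ if
\[ \max\big(f(zk),f(zk^{-1})\big)>f(z),\qquad z\in Y,\quad k\in L. \]

\begin{prop}\label{prop:max}
Let $Y\subset K$ be compact, let $D$ be a closed ball about $0$ in $\fk$, and
let $L$ be the complement in $Y^{-1}Y$ of the interior of $\exp D$. If $f$ is
$\kappa$-convex on $Y\exp D$ and separates $(Y,L)$, then every maximum point of
$f|_Y$ is $4\kappa$-sharp.
\end{prop}

\begin{proof}
Let $z$ be a maximum point and suppose that $zk,zk^{-1}\in Y$. Then
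$k\in Y^{-1}Y$ and $k\notin L$, so $k=\exp x$ with $x\in D$. If $x\ne0$, the
function $t\mapsto f(z\exp tx)$ is strictly convex on $[-1,1]$, which
contradicts maximality. This proves (S1). Taylor's formula gives (S2), with
$\xi=f'_z$ and $|x|^2=\frac14f''_z(x)$.
\end{proof}

\begin{prop}\label{prop:convex}
Let $K$ be a connected torsion-free Lie group, let $\kappa>0$, and let
$Y\subset K$ and $L\subset K\setminus\{1\}$ be compact. Then there is a smooth
function on $K$ which is $\kappa$-convex on $Y$ and separates $(Y,L)$.
\end{prop}

\begin{proof}
We use induction on the dimension, the case $K=\{1\}$ being trivial. Since
$\kappa$ is arbitrary, it is enough to obtain $3\kappa$-convexity.

Choose $H\subset K$ as in Subsection~\ref{ssec:tf}, with Lie algebra $\fh$.
Identify $K/H$ with $\RR$ so that the coset $H$ is $0$, and let $p:K\to\RR$ be
the projection. The group $K$ acts on $\RR$ by increasing diffeomorphisms. The
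principal bundle $p$ is trivial, so there is a smooth map $\pi:K\to H$ with
$\pi(zk)=\pi(z)k$ for $k\in H$. By induction there is a function $f_H$ on $H$
which is $\kappa$-convex on $\pi(Y)$ and separates $(\pi(Y),L\cap H)$. Put
\[ h=f_H\circ\pi,\qquad g=\ee^{Nh},\qquad\psi=p+\epsilon g,\qquad
f=\ee^{N'\psi}. \]
We will choose first $N$ large, then $\epsilon>0$ small, and then $N'$ large.
Fix an auxiliary norm $\|\cdot\|$ on $\fk$. All estimates below are uniform in
$z\in Y$.

(i) \emph{Convexity on the kernel of $\psi'_z$.}
The forms $p''_z$ and $p'_z([\cdot,\cdot])$ vanish on the hyperplane
$\fh=\ker p'_z$. Hence there is a constant $c$ such that
\[ |p''_z(x)|\le c\,|p'_z(x)|\|x\|,\qquad
|p'_z([x,y])|\le c\big(|p'_z(x)|\|y\|+|p'_z(y)|\|x\|\big) \]
for all $x,y\in\fk$. On $\ker\psi'_z$ we have $p'_z=-\epsilon g'_z$. For
$x,y\in\ker\psi'_z$ we therefore get
\begin{align*}
\epsilon^{-1}\psi''_z(x)&\ge S_z(x):=g''_z(x)-c\,|g'_z(x)|\|x\|,\\
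\epsilon^{-1}|\psi'_z([x,y])|&\le W_z(x,y):=|g'_z([x,y])|
+c\big(|g'_z(x)|\|y\|+|g'_z(y)|\|x\|\big).
\end{align*}
The functions $S_z$ and $W_z$ are defined on all of $\fk$ and do not depend on
$\epsilon$.

Up to the common positive factor $Ng(z)$, the forms $g'_z$ and $g''_z$ equal
$h'_z$ and $Q_z=h''_z+N(h'_z)^2$. For $x,y\in\fh$, the choice of $f_H$ gives
\[ |h'_z([x,y])|\le\kappa\sqrt{Q_z(x)Q_z(y)},\qquad
|h'_z(x)|\|y\|\le c'N^{-1/2}\sqrt{Q_z(x)Q_z(y)}, \]
with $c'$ independent of $N$. So for large $N$ we have
\[ S_z(x)>0,\qquad W_z(x,y)<2\kappa\sqrt{S_z(x)S_z(y)} \]
for all unit vectors $x,y\in\fh$. By compactness, these strict inequalities
persist for unit vectors close to $\fh$. The hyperplane $\ker\psi'_z$ tends to
$\fh$ as $\epsilon\to0$. For small $\epsilon$, the form $\psi''_z$ is therefore
positive definite on $\ker\psi'_z$, and on this hyperplane
\begin{equation}\label{eq:ker}
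|\psi'_z([x,y])|\le2\kappa\sqrt{\psi''_z(x)\psi''_z(y)}.
\end{equation}

(ii) \emph{Separation.}
For $z\in Y$, $k\in L$ and a function $F$, write
$\Delta^\pm F=F(zk^{\pm1})-F(z)$. With $s=p(k)$ we have, in terms of the action
on $\RR$,
\[ \Delta^+p=z\cdot s-z\cdot0,\qquad
\Delta^-p=(zk^{-1})\cdot0-(zk^{-1})\cdot s. \]
By the mean value theorem, $\Delta^\pm p=\pm c_\pm s$, where $c_+$ and $c_-$
lie in a compact interval $I\subset(0,\infty)$ which is independent of $z$ and
$k$.

For $k\in L\cap H$, the number $\max(\Delta^+h,\Delta^-h)$ has a positive lower
bound. So for large $N$ we have
\begin{equation}\label{eq:sep}
t_-\Delta^+g+t_+\Delta^-g>0\qquad\text{for all }t_+,t_-\in I
\end{equation}
and all $k\in L\cap H$. By compactness, \eqref{eq:sep} holds for all $k\in L$
with $|p(k)|$ smaller than some $s_0>0$.

Suppose that $\Delta^+\psi\le0$ and $\Delta^-\psi\le0$, that is,
$\pm c_\pm s+\epsilon\Delta^\pm g\le0$. Then $|s|=O(\epsilon)$ and
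$c_-\Delta^+g+c_+\Delta^-g\le0$. For small $\epsilon$ this
contradicts~\eqref{eq:sep}. Thus $\psi$ separates $(Y,L)$, and so does $f$.

(iii) \emph{The remaining direction.}
Fix $N$ and $\epsilon$ for which (i) and (ii) hold. Let $v_z\in\fk$ be the
unique vector which is $\psi''_z$-orthogonal to $\ker\psi'_z$ and satisfies
$\psi'_z(v_z)=1$. Up to a common positive factor, the forms $f'_z$ and $f''_z$
equal $\psi'_z$ and $\tilde Q_z=\psi''_z+N'(\psi'_z)^2$. For
$x_0\in\ker\psi'_z$ we have
\[ \tilde Q_z(x_0+tv_z)=\psi''_z(x_0)+t^2\big(N'+\psi''_z(v_z)\big). \]
This form is positive definite for large $N'$. Together with~\eqref{eq:ker},
the formula gives
\[ |\psi'_z([x,y])|\le\big(2\kappa+O(N'^{-1/2})\big)
\sqrt{\tilde Q_z(x)\tilde Q_z(y)} \]
for all $x,y\in\fk$. So $f$ is $3\kappa$-convex on $Y$ for large $N'$.
\end{proof}

\begin{prop}\label{prop:sharp}
A Lie group is sharp if its identity component is torsion-free and its group of
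components is diffuse.
\end{prop}

\begin{proof}
For connected groups, combine Propositions~\ref{prop:max}
and~\ref{prop:convex}. In general, the image of a non-empty compact set $Y$ in
the group of components has a point which satisfies (S1). After a translation,
this point is the identity component $K^0$. Any $\kappa$-sharp point of
$Y\cap K^0$ is then $\kappa$-sharp in $Y$.
\end{proof}

\subsection{The algebra of distributions}
We can now solve the zero divisor and unit problems. The use of $Y\cup Y^{-1}$
in the proof is borrowed from the theory of diffuse groups~\cite{LW14}.

\begin{theo}\label{thm:domain}
Let $K$ be a Lie group.

(i) If $K$ is sharp, then $\cE'(K)$ has no zero divisors, and any
$a,b\in\cE'(K)$ with $a\ast b=\delta_1$ are multiples of Dirac measures.

(ii) If $K$ is connected, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K$ is torsion-free;
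\item[(b)] $\cE'(K)$ has no zero divisors;
\item[(c)] $\Cc(K)$ has no zero divisors;
\item[(d)] every unit of $\cE'(K)$ is a multiple of a Dirac measure.
\end{enumerate}

(iii) For arbitrary $K$, there is a neighbourhood $V$ of $1$ such that
$a\ast b\ne0$ for all non-zero $a,b\in\cE'(K)$ supported in $V$.
\end{theo}

\begin{proof}
Let $n=\dim K$.

(i) If $a,b\ne0$, the set $Y=\supp a\cdot\supp b$ has a $\kappa_n$-sharp point,
so $a\ast b\ne0$ by Theorem~\ref{thm:supports}.

Now let $a\ast b=\delta_1$ and suppose that $Y\ne\{1\}$. Take a
$\kappa_n$-sharp point $z$ of the symmetric set $Y\cup Y^{-1}$. By (S1) we have
$z\ne1$. The point $z^{-1}$ is also $\kappa_n$-sharp in this set, so we may
assume $z\in Y$. Theorem~\ref{thm:supports} then gives $z\in\supp\delta_1$,
which is absurd. Hence $Y=\{1\}$, so $\supp a=\{k\}$ and $\supp b=\{k^{-1}\}$
for some $k$. The elements $a\ast\delta_{k^{-1}}$ and $\delta_k\ast b$ of the
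enveloping algebra have product $1$, and are therefore scalars.

(ii) By Proposition~\ref{prop:sharp} and part (i), condition (a) implies the
other three. Conversely, if $k\in K$ has finite order $l>1$, then
$u=l^{-1}\sum_{i=1}^{l}\delta_{k^i}$ is an idempotent different from $0$ and
$\delta_1$. The element $\delta_1+u$ is a unit, with inverse
$\delta_1-\frac12u$, so (d) fails. For suitable $f,f'\in\Cc(K)$, the elements
$f\ast u$ and $(\delta_1-u)\ast f'$ of $\Cc(K)$ are non-zero. Their product is
zero, so (b) and (c) fail.

(iii) Choose a Euclidean norm on $\fk$ and a smooth function $f$ with
$f(\exp x)=|x|^2$ for small $x$. We have $f'_1=0$ and $f''_1(x)=2|x|^2$, so $f$
is $\frac14\kappa_n$-convex near $1$. If the ball $D$ and then the
neighbourhood $V$ are small enough, Proposition~\ref{prop:max} applies to every
compact $Y\subset VV$, with $L$ empty. The claim follows from
Theorem~\ref{thm:supports}.
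\end{proof}

A locally compact group without non-trivial compact subgroups is a Lie
group~\cite{MZ55}, and the normalized Haar measure of a compact subgroup is
idempotent. So the theorem answers the question of Weiss for all connected
locally compact groups: the algebra of compactly supported measures has no zero
divisors if and only if there is no non-trivial compact subgroup. For
disconnected groups, the diffuseness in Proposition~\ref{prop:sharp} cannot be
weakened to torsion-freeness, since there are torsion-free discrete groups
whose complex group rings have non-trivial units~\cite{Gar23}.

\section{Rigidity of the algebra of transversal distributions}
\label{sec:rigidity}

In this section we apply the description of the units to the isotropy groups of
a Lie groupoid.

\subsection{Restriction to the fibers}
For $u\in\cE'(\GG(y,x))$ and $v\in\cE'(\GG(z,y))$, we write
$u\ast v\in\cE'(\GG(z,x))$ for the push-forward of $u\otimes v$ along the
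multiplication. We regard $\cE'(\GG(y,x))$ as a subspace of $\cE'(\GG(-,x))$.

\begin{prop}\label{prop:fibers}
Let $\GG$ and $\GG'$ be Lie groupoids over $M$, and let
$\Psi:\cE'_{\trg}(\GG)\to\cE'_{\trg}(\GG')$ be an isomorphism of locally convex
algebras which is the identity on $\Cc(M)$.

(i) For each $x\in M$ there is a linear bijection
$\Psi_x:\cE'(\GG(-,x))\to\cE'(\GG'(-,x))$ with $\Psi_x(T|_x)=\Psi(T)|_x$ for
all $T$.

(ii) There is a linear bijection $\Psi^\ast:\C(\GG')\to\C(\GG)$ with
$\Psi(T)(F)=T(\Psi^\ast F)$ for all $T$ and $F$.

(iii) The map $\Psi_x$ sends $\cE'(\GG(y,x))$ onto $\cE'(\GG'(y,x))$. We have
$\Psi_x(\delta_{1_x})=\delta_{1_x}$, and
$\Psi_x(u\ast v)=\Psi_x(u)\ast\Psi_y(v)$ for $u$ and $v$ as above.
\end{prop}

\begin{proof}
(i) Adapted charts and a partition of unity show that $T\mapsto T|_x$ is
surjective. It suffices to show that its kernel is spanned by the products
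$f\ast T$ with $f(x)=0$, because this span is preserved by $\Psi$ and
$\Psi^{-1}$.

Let $T|_x=0$. We may assume that $T$ is supported in an adapted chart
$U\times\RR^d$. Choose $\chi\in\Cc(U)$ with $\chi\ast T=T$. If $x\notin U$, we
are done. Otherwise centre the coordinates $y_i$ on $U$ at $x$, and put
$S_i|_y=\int_0^1(\partial_iT)|_{sy}\,ds$. Then
$T=\sum_i(\chi y_i)\ast(\chi S_i)$.

(ii) Define $(\Psi^\ast F)(g)=\Psi_{\trg(g)}(\delta_g)(F)$. Take an adapted
chart $U\times\RR^d$ on $\GG$ and a function $f\in\Cc(U)$. For
$u\in\cE'(\RR^d)$, let $f\otimes u$ be the transversal distribution
$x\mapsto f(x)u$. The linear map
\[ \cE'(\RR^d)\to\C(M),\qquad u\mapsto\Psi(f\otimes u)(F), \]
is continuous, so it is given by a smooth kernel~\cite[Theorem 5.2.6]{Hor}.
Evaluating on Dirac measures, we see that this kernel is
$f(x)(\Psi^\ast F)(x,v)$. Thus $\Psi^\ast F$ is smooth, and
$\Psi_x(u)(F)=u(\Psi^\ast F)$ whenever $u$ is supported in an adapted chart. By
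a partition of unity, this holds for all $u$. The same construction for
$\Psi^{-1}$ gives the inverse of $\Psi^\ast$.

(iii) Since $\src$ has constant rank on $\GG(-,x)$, the functions $f\circ\src$
with $f(y)=0$ locally generate the ideal of $\GG(y,x)$ in $\GG(-,x)$. So
$\cE'(\GG(y,x))$ consists of those $u$ which satisfy $(f\circ\src)u=f(y)u$ for
all $f\in\Cc(M)$. This condition is preserved, because
$\Psi(T\ast f)=\Psi(T)\ast f$.

If $T|_x=u$ and $T'|_y=v$, then $(T\ast T')|_x=u\ast v$ by~\eqref{eq:prod}.
This gives the product formula. Finally, $\delta_{1_x}=f|_x$ for any
$f\in\Cc(M)$ with $f(x)=1$.
\end{proof}

\subsection{Reconstruction of the groupoid}
Let $j:\GG\to\GG'$ be an isomorphism of Lie groupoids and let
$c:\GG\to\RR^\times$ be a smooth homomorphism. By~\eqref{eq:prod}, the formula
\[ \Psi_{j,c}(T)(F)(j(x))=T\big(c\cdot(F\circ j)\big)(x) \]
defines an isomorphism of locally convex algebras
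$\Psi_{j,c}:\cE'_{\trg}(\GG)\to\cE'_{\trg}(\GG')$.

\begin{theo}\label{thm:rigidity}
Let $\GG$ and $\GG'$ be Lie groupoids over $M$ and $M'$. Suppose that, for all
$x$ in a dense subset of $M'$, the isotropy group $\GG'(x,x)$ is sharp, for
example connected and torsion-free. Then every isomorphism of locally convex
algebras
\[ \Psi:\cE'_{\trg}(\GG)\to\cE'_{\trg}(\GG') \]
with $\Psi(\Cc(M))=\Cc(M')$ equals $\Psi_{j,c}$ for a unique pair $(j,c)$. In
particular, the Lie groupoids $\GG$ and $\GG'$ are isomorphic.
\end{theo}

\begin{proof}
An isomorphism between the algebras of smooth functions on two manifolds, or
between their algebras of compactly supported smooth functions, is induced by a
unique diffeomorphism~\cite{Mrc05}. We may therefore assume that $M=M'$ and
that $\Psi$ is the identity on $\Cc(M)$, and use
Proposition~\ref{prop:fibers}.

Put $c=\Psi^\ast1$, so that $c(g)$ is the total mass of
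$\Psi_{\trg(g)}(\delta_g)$. Total mass is multiplicative under convolution.
Hence $c(gh)=c(g)c(h)$ and $c(1_x)=1$, so $c$ is a smooth homomorphism to
$\RR^\times$.

Let $g\in\GG(y,x)$, where $\GG'(x,x)$ is sharp. The distributions
\[ u=\Psi_x(\delta_g)\in\cE'(\GG'(y,x)),\qquad
v=\Psi_y(\delta_{g^{-1}})\in\cE'(\GG'(x,y)) \]
satisfy $u\ast v=\delta_{1_x}$. In particular there is an arrow
$h\in\GG'(y,x)$. On the group $\GG'(x,x)$ we have
\[ (u\ast\delta_{h^{-1}})\ast(\delta_h\ast v)=\delta_{1_x}. \]
By Theorem~\ref{thm:domain}(i), the first factor is a multiple of a Dirac
measure, and hence so is $u$. It follows that, for any $F_1,F_2\in\C(\GG')$,
the identity
\[ c\cdot\Psi^\ast(F_1F_2)=\Psi^\ast F_1\cdot\Psi^\ast F_2 \]
holds at $g$. Such arrows $g$ are dense in $\GG$, because $\trg$ is open. So the
identity holds everywhere.

The bijection $F\mapsto c^{-1}\Psi^\ast F$ is thus an isomorphism of algebras
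$\C(\GG')\to\C(\GG)$. It is given by composition with a diffeomorphism
$j:\GG\to\GG'$, and
\[ \Psi_{\trg(g)}(\delta_g)=c(g)\,\delta_{j(g)} \]
for every $g\in\GG$. By Proposition~\ref{prop:fibers}(iii), the map $j$ is a
functor over $M$. By Proposition~\ref{prop:fibers}(ii), we have
$\Psi=\Psi_{j,c}$. The last displayed formula also shows that $j$ and $c$ are
unique.
\end{proof}

\begin{ex}\rm
(1) Let $K$ be a connected torsion-free Lie group, such as $\SLt$ or any simply
connected solvable group. If $K'$ is any Lie group for which $\cE'(K')$ and
$\cE'(K)$ are isomorphic as locally convex algebras, then $K'\cong K$.

(2) Theorem~\ref{thm:rigidity} applies to the action groupoid of any smooth
action of a connected torsion-free Lie group, since closed subgroups of sharp
groups are sharp. It also applies to bundles of simply connected solvable
groups, and to every Lie groupoid whose isotropy is trivial over a dense set,
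such as the tangent groupoid of a manifold.

(3) The image of the representation $\Phi_{\GG}$ of~\cite{KM21} is spanned by
the distributions which apply a left invariant differential operator $D$ and
then restrict to a local bisection. If $c:\GG\to\RR^\times$ is a smooth
homomorphism, then $c^{-1}Dc$ is again left invariant. So every $\Psi$ as in
Theorem~\ref{thm:rigidity} maps the image of $\Phi_{\GG}$ onto the image of
$\Phi_{\GG'}$. If $\Psi$ also preserves the counit $T\mapsto T(1)$, then $c=1$.

(4) Some condition on the isotropy is necessary. The Fourier transform
identifies $\cE'(\RR^d/\ZZ^d)$ with the algebra of polynomially bounded
functions $f$ on $\ZZ^d$ with $f(-k)=\overline{f(k)}$. Listing the pairs
$\pm k$ by increasing length gives an odd bijection $\ZZ\to\ZZ^2$ which is
polynomially bounded in both directions. Hence the circle and the two-torus
have isomorphic locally convex algebras of distributions.

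(5) The condition $\Psi(\Cc(M))=\Cc(M')$ cannot be dropped either. For the pair
groupoid of a closed manifold $M$, the kernel theorem identifies
$\cE'_{\trg}(M\times M)$ with the algebra of continuous operators on $\C(M)$.
The bijection in (4) shows that the Fr\'echet spaces of smooth functions on the
circle and on the two-torus are isomorphic.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Garn} \L. Garncarek, article on the Titchmarsh convolution theorem for
supersolvable Lie groups. (Quoted from memory; not used in the proofs.)
\end{thebibliography}

\end{document}
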